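# The interleaving distance is NP-hard to approximate within a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interleaving distance of two-parameter persistence modules was known to be NP-hard to approximate within any factor below 3. We prove that it is NP-hard to approximate within $n^c$, where $n$ is the total dimension and $c>0$ is a constant. This holds over every field, even for interval decomposable modules. Over a finite field we also determine the best polynomial-time approximation ratio for modules of pointwise dimension at most $r$: it is $\Theta(r)$ unless P = NP. Polynomial-factor hardness extends to merge trees and to the Gromov–Hausdorff distance.

## 1. Introduction

A *$d$-parameter module* is a functor $M$ from the poset $\mathbb Z^d$ to vector spaces over a field $k$. Write $p+\delta$ for $p+(\delta,\dots,\delta)$, and put $M(\delta)_p=M_{p+\delta}$. A *$\delta$-interleaving* is a pair of morphisms $f:M\to N(\delta)$ and $g:N\to M(\delta)$ whose two composites are the structure maps from $p$ to $p+2\delta$. The interleaving distance $d_I(M,N)$ is the least integer $\delta\ge0$ for which one exists. The same definition applies to set-valued functors, such as merge trees.

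As in [BB], modules are given by their nonzero spaces and the matrices of their structure maps. Put
$$n=\sum_p(\dim M_p+\dim N_p)<\infty,\qquad r=\max_p\max(\dim M_p,\dim N_p).$$
An *$\alpha$-approximation* is a number between $d_I$ and $\alpha\, d_I$.

For an order-convex set $S$, let $k_S$ be the module that is $k$ on $S$, with identity maps, and $0$ elsewhere. An *interval* is a nonempty connected order-convex set. A module is *interval decomposable* if it is a direct sum of modules $k_S$ with $S$ an interval.

### Previous results

Bjerkevik and Botnan [BB] proved that deciding 1-interleaving is NP-hard over $\mathbb F_2$ for modules on a specially constructed poset. For $\mathbb Z^2$ they gave a reduction from a constrained matrix invertibility problem.

Bjerkevik, Botnan and Kerber [BBK] proved that this matrix problem is NP-complete over finite fields. They deduced that approximating $d_I$ for two-parameter modules within any factor **below 3** is NP-hard. The same bound is known for merge trees [AFNSW] and for the Gromov–Hausdorff distance [AFNSW, Sch]. To our knowledge, none of these bounds has been improved.

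On the positive side, Bjerkevik [Bj] introduced *prunings* and proved a stability theorem for approximate decompositions that loses a factor $2r$. Nehme [Ne] compared the resulting pruning distance with the bottleneck distance for upset decomposable modules. We know of no earlier polynomial-time approximation of $d_I$ for arbitrary modules with a ratio depending only on $r$.

### New results

**Theorem 1.** Fix $d\ge2$. Given a 3-CNF formula $\varphi$ and an integer $K\ge1$, one can construct, in deterministic time polynomial in $|\varphi|$ and $K$, interval decomposable $d$-parameter modules $M,N$ of pointwise dimension at most $12K+1$ such that:

* if $\varphi$ is satisfiable, then $M$ and $N$ are 1-interleaved;
* if $\varphi$ is unsatisfiable, then $M$ and $N$ are not $K$-interleaved.

The intervals do not depend on the field, and the conclusions hold over every field. The same holds for finitely presented modules indexed by $\mathbb R^d$.

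**Corollary 2.** Fix $d\ge 2$ and any field.

(a) For some $c>0$, approximating $d_I$ within $n^c$ is NP-hard. So is approximating it within any constant.

(b) For every fixed $r\ge13$, approximating $d_I$ within any factor below $r/12$ is NP-hard on modules of pointwise dimension at most $r$.

*Proof.* Theorem 1 separates $d_I\le1$ from $d_I\ge K+1$. For (a), take $K=|\varphi|\ge2$. Then $n\le K^b$ for a constant $b$, and $c=1/b$ works. For (b), take $K=\lfloor (r-1)/12\rfloor$, so that $K+1\ge r/12$. ∎

Part (b) is optimal up to a constant factor.

**Theorem 3.** Fix a finite field. For arbitrary $d$-parameter modules, $d_I$ can be approximated in deterministic polynomial time within
$$\min\{4r+1,\ 2\sqrt{2n}+1\}.$$

**Theorem 4.** For some $c>0$, it is NP-hard to approximate either of the following within $n^c$, where $n$ now denotes the input size:

(a) the interleaving distance of two merge trees;

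(b) the Gromov–Hausdorff distance of two finite metric spaces, even when both are subsets of metric trees.

### Method and credit

We represent an integer unknown by a path of interval modules. A $K$-interleaving has a net flow along each path, and this flow has absolute value at most $K$. The flow is a difference of dimensions, so it is an integer in every characteristic. Where paths meet, their flows satisfy a linear equation. An interleaving therefore yields a small integer solution of a linear system.

The flow is a finite version of the index of a banded operator [Ki, GNVW]. Intervals that split when a thin bridge disappears occur in [BL, Bj].

Section 2 proves that small integer solutions are hard to detect. It adapts the Reed–Solomon moment method from the recent proof of polynomial-factor hardness for the closest vector problem ([OAI]; see also [So]), and the Hadamard device of [ABSS]. We claim no novelty for that method, but we prove in full the version we need.

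Theorem 3 applies a variant of Bjerkevik's pruning to $M\oplus N$. Its one external ingredient is the theorem of Brooksbank and Luks [BrL]: isomorphism of finite-dimensional modules over a finite field, given by matrices, is decidable in deterministic polynomial time.

## 2. Exact covers and small integer covers

Let $\mathcal E$ be a family of subsets of a finite set $V$. An *integer cover* is a vector $a\in\mathbb Z^{\mathcal E}$ with
$$\sum_{e\ni v}a_e=1\qquad\text{for all }v\in V.$$
It is *$K$-bounded* if all $|a_e|\le K$. It is an *exact cover* if all $a_e\in\{0,1\}$.

Call $(V,\mathcal E)$ *admissible* if each element lies in at most three sets, each set has at least two elements, and no set contains another.

**Proposition 5.** Given $\varphi$ and $K$, one can construct, in time polynomial in $|\varphi|$ and $K$, an admissible system with the following properties. If $\varphi$ is satisfiable, it has an exact cover. If it has a $K$-bounded integer cover, then $\varphi$ is satisfiable.

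### 2.1 A linear system over a prime field

Let $\varphi$ have variables $1,\dots,m$ and at least one clause. Put
$$s=4K^2,\qquad T=ms^2+17s,$$
and choose a prime $q$ with $(s+1)Tm<q\le2(s+1)Tm$.

Introduce an unknown $x(C,p,\beta,w)$ for each clause $C$, each satisfying assignment $\beta$ of the variables of $C$, and all $p,w\in\mathbb F_q$. The at most $8q$ unknowns with a given $(C,p)$ form a *block*.

For $0\le j\le T$, let $\mu_{C,\beta,j}\in\mathbb F_q[X]$ be the polynomial of degree less than $q$ such that
$$\mu_{C,\beta,j}(p)=\sum_w x(C,p,\beta,w)\,w^j\qquad(p\in\mathbb F_q),$$
where $0^0=1$. Its coefficients are linear in $x$. Impose these conditions.

* **(L1)** Each block sums to $1$.
* **(L2)** The sum $\sum_\beta x(C,p,\beta,w)$ does not depend on $C$.
* **(L3)** $\deg\mu_{C,\beta,j}\le jm$.
* **(L4)** For each variable $i$ of $C$, the polynomial $\sum_{l=0}^j\binom jl(-\beta_i)^{j-l}\mu_{C,\beta,l}$ is divisible by $(X-i)^j$.

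This is a linear system over $\mathbb F_q$, and it can be written down in polynomial time.

**Lemma 6.** If $\varphi$ is satisfiable, the system has a 0/1 solution with exactly one $1$ in each block. If the system has a solution with at most $s$ nonzero entries in each block, then $\varphi$ is satisfiable.

*Proof.* Given a satisfying assignment $\gamma$, choose $Q\in\mathbb F_q[X]$ of degree less than $m$ with $Q(i)=\gamma_i$ for all $i$. Set $x(C,p,\beta,w)=1$ when $\beta=\gamma|_C$ and $w=Q(p)$, and set it to $0$ otherwise. Then $\mu_{C,\beta,j}$ is $Q^j$ for $\beta=\gamma|_C$, and $0$ for other $\beta$. All four conditions follow.

Conversely, take a solution with at most $s$ nonzero entries per block. Let $E=\mathbb F_q(X)$. If an $E$-linear functional on $E[Y]$ vanishes on a nonzero ideal, its *minimal polynomial* is the monic generator of the largest ideal in its kernel.

*Step 1: recurrences.* Fix $(C,\beta)$ and write $\mu_j=\mu_{C,\beta,j}$. Consider the matrix $(\mu_{a+b})$ with $0\le a\le T-s$ and $0\le b\le s$. At each $X=p$ it is a sum of at most $s$ matrices of rank one. Its minors of order $s+1$ therefore vanish on $\mathbb F_q$. They have degree at most $(s+1)Tm<q$, so they are zero.

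Hence there is a monic polynomial $P=\sum_b c_bY^b\in E[Y]$ of degree at most $s$ with $\sum_b c_b\mu_{a+b}=0$ for $0\le a\le T-s$. Let $\Lambda_{C,\beta}$ be the functional that vanishes on $(P)$ and sends $Y^j$ to $\mu_j$ for $j<\deg P$. The recurrence gives
$$\Lambda_{C,\beta}(Y^j)=\mu_{C,\beta,j}\qquad(0\le j\le T-s).\tag{1}$$
The minimal polynomial $P_{C,\beta}$ of this functional has degree at most $s$.

*Step 2: a common root.* Put $\Lambda_C=\sum_\beta\Lambda_{C,\beta}$. A difference $\Lambda_C-\Lambda_{C'}$ vanishes on the multiples of a nonzero polynomial of degree at most $16s$. By (L2) and (1), it also vanishes on polynomials of degree at most $T-s$. Since $T-s\ge16s$, it is zero.

So all the $\Lambda_C$ equal one functional $\Lambda$, and $\Lambda(1)=1$ by (L1). The minimal polynomial of $\Lambda$ is therefore nonconstant. Let $\alpha$ be one of its roots in an algebraic closure of $E$. This minimal polynomial divides $\prod_\beta P_{C,\beta}$ for every $C$. Thus every clause $C$ has a satisfying assignment $\beta$ with $P_{C,\beta}(\alpha)=0$.

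*Step 3: decoding.* For each variable $i$, fix an extension $\nu_i$ to $E(\alpha)$ of the $(X-i)$-adic valuation, with $\nu_i(X-i)=1$. We claim:
$$P_{C,\beta}(\alpha)=0\text{ and }i\text{ occurs in }C\quad\Longrightarrow\quad\nu_i(\alpha-\beta_i)>0.\tag{2}$$
The numbers $\nu_i(\alpha)$ and $\nu_i(\alpha-1)$ cannot both be positive. So (2) implies that the assignments from Step 2 agree on shared variables, and hence that $\varphi$ is satisfiable.

To prove (2), put $\ell=\deg P_{C,\beta}$ and
$$Z=\frac{Y-\beta_i}{X-i},\qquad \eta_j=\Lambda_{C,\beta}(Z^j),\qquad H_j=(\eta_{j+a+b})_{0\le a,b<\ell}.$$
By (1), (L3) and (L4), $\eta_j$ is a polynomial in $X$ of degree at most $jm$ whenever $j\le T-s$.

The elements $1,Z,\dots,Z^{\ell-1}$ form a basis of $E[Y]/(P_{C,\beta})$. On this algebra the bilinear form $(g,h)\mapsto\Lambda_{C,\beta}(gh)$ is nondegenerate, because its radical is an ideal contained in the kernel of $\Lambda_{C,\beta}$. Hence $\Delta=\det H_0$ is a nonzero polynomial. Its degree is at most $m\ell(\ell-1)<ms^2$.

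Let $\Theta$ be the matrix of multiplication by $Z$ in this basis. Then $H_j=H_0\Theta^j$, and $\zeta=(\alpha-\beta_i)/(X-i)$ is an eigenvalue of $\Theta$. Take $j=ms^2$. Since $j+2s\le T-s$, the matrix
$$\Delta\Theta^j=\operatorname{adj}(H_0)H_j$$
has entries in $\mathbb F_q[X]$. Its eigenvalue $\Delta\zeta^j$ is therefore integral over $\mathbb F_q[X]$, and has nonnegative valuation. Thus $\nu_i(\zeta)\ge-\nu_i(\Delta)/j>-1$, which is (2). ∎

### 2.2 Proof of Proposition 5

Now regard the unknowns $x$ as integers. We add auxiliary integer unknowns, and equations of the forms
$$z=1\qquad\text{and}\qquad z=z_1+\dots+z_l\quad(l\ge0).$$
When $\varphi$ is satisfiable, the 0/1 solution of Lemma 6 will extend to a 0/1 solution at each stage.

*Sparsity.* In each block, label the unknowns $x_u$ by distinct vectors $u\in\mathbb F_2^h$, where $2^h\le16q$. For each $\xi\in\mathbb F_2^h$ and $b\in\mathbb F_2$, add a new unknown and the equation
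$$y_{\xi,b}=\sum_{\langle\xi,u\rangle=b}x_u.$$
If the block is a unit vector, these unknowns are 0 or 1. In any integer solution bounded by $K$, Parseval's identity gives
$$\sum_u x_u^2=2^{-h}\sum_\xi(y_{\xi,0}-y_{\xi,1})^2\le4K^2=s.$$
So each block then has at most $s$ nonzero entries.

*Congruences.* Consider one equation $\sum_{l=1}^{\ell}c_lx_l=c$ of the system over $\mathbb F_q$. Add new unknowns $y'_{l,g}$ and $z_{l,g,b}$, where $g\in\mathbb F_q$ and $b\in\{0,1\}$. Require $y'_{0,g}$ to be the indicator of $g=0$, and $y'_{\ell,g}$ to be the indicator of $g=c$. For $1\le l\le\ell$, add
$$y'_{l-1,g}=z_{l,g,0}+z_{l,g,1},\qquad y'_{l,g}=z_{l,g,0}+z_{l,g-c_l,1},\qquad x_l=\sum_g z_{l,g,1}.$$
Every integer solution satisfies, in $\mathbb F_q$,
$$\sum_g g\,y'_{l,g}=\sum_g g\,y'_{l-1,g}+c_lx_l.$$
Summing over $l$ recovers the original equation. Conversely, a 0/1 solution of the original equation extends: let $y'_{l,g}$ indicate that the $l$-th partial sum is $g$, and let $z_{l,g,b}$ indicate that $y'_{l-1,g}=1$ and $x_l=b$.

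By Lemma 6, an integer solution bounded by $K$ now forces $\varphi$ to be satisfiable.

*Normal form.* Make three changes, in order.

1. Introduce unknowns for partial sums, so that every sum has at most two terms. In a 0/1 solution the partial sums are also 0 or 1.
2. Replace each equation $z=z_1+\dots+z_l$ by $z+z'=1$ and $z_1+\dots+z_l+z'=1$, with a new unknown $z'$.
3. For every unknown $z$ now present, add three new unknowns and the four equations
$$z+z^{(1)}=1,\quad z^{(1)}+z^{(2)}=1,\quad z^{(2)}+z^{(3)}=1,\quad z^{(3)}+z=1.$$

A 0/1 solution of the old system extends to one of the new system. Every integer solution of the new system restricts to a solution of the old one.

Each equation now says that a sum of at most three distinct unknowns is $1$. Let $V$ index the equations. For each unknown, put into $\mathcal E$ the set of equations containing it. By change 3, every unknown lies in two equations that have no other unknown in common. So the system is admissible, and its integer covers are exactly the integer solutions. ∎

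## 3. Proof of Theorem 1

Let $(V,\mathcal E)$ be admissible, with $V=\{1,\dots,|V|\}$. We construct modules that are 1-interleaved if there is an exact cover, and are $K$-interleaved only if there is a $K$-bounded integer cover. Proposition 5 then gives the theorem.

First let $d=2$. Everything below is valid in both $\mathbb Z^2$ and $\mathbb R^2$.

### 3.1 Construction

Put
$$L=4K+1,\qquad D=5L,\qquad w_t=\min(t,L-t)\quad(0\le t\le L).$$
For integers $a,b$, let $c_{a,b}=(bD,-aD)$ and $c_a=c_{a,a}$. Note that $c_j\le c_{a,b}$ exactly when $a\le j\le b$. Call $c_{a,b}+[0,D)^2$ the *cell* in row $a$ and column $b$.

For each $v$, give the sets $e\ni v$ distinct labels $\sigma(e,v)\in\{1,2,3\}$. Define
$$J_e=\bigcup_{v\in e}\{8v-\sigma(e,v),\ 8v,\ 8v+4-\sigma(e,v)\},$$
$$U_e=\{p: p\ge c_j\text{ for some }j\in J_e\}.$$
An index not divisible by 8 belongs to at most one $J_e$.

For an integer $0\le t\le L$, the *upper corners* of $(e,t)$ are the points

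* $c_{8v}+(3L+t,\,3L-t)$ for $v\in e$;
* $c_{j,j'}+(w_t,w_t)$ for consecutive elements $j<j'$ of $J_e$.

Let $S_{e,t}$ consist of the points of $U_e$ that are strictly below some upper corner in both coordinates. It is the intersection of an upset and a downset, so it is order-convex.

Explicitly, $S_{e,t}$ is the union of the *boxes*
$$R_{v,t}=c_{8v}+[0,3L+t)\times[0,3L-t)\qquad(v\in e)$$
and, for consecutive $j<j'$ in $J_e$, the two *arms*
$$c_j+[0,(j'-j)D+w_t)\times[0,w_t),\qquad c_{j'}+[0,w_t)\times[0,(j'-j)D+w_t).$$
The horizontal arm lies in row $j$, in columns $j$ through $j'$. The vertical arm lies in column $j'$, in rows $j$ through $j'$.

For $0<t<L$, the two arms meet at $c_{j,j'}$, so $S_{e,t}$ is an interval. For $t\in\{0,L\}$ the arms are empty. Points of different boxes are incomparable, so
$$k_{S_{e,t}}=\bigoplus_{v\in e}k_{R_{v,t}}\qquad(t\in\{0,L\}).\tag{3}$$

Define
$$W=\bigoplus_{e\in\mathcal E}\ \bigoplus_{t=1}^{L-1}k_{S_{e,t}},\qquad M=W\oplus\bigoplus_{v\in V}k_{R_{v,0}},\qquad N=W\oplus\bigoplus_{v\in V}k_{R_{v,L}}.$$
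All supports lie in a square of side $O(K|V|)$, so the construction takes polynomial time. Over $\mathbb R^2$ the modules are constant on half-open unit squares, and so have presentations of polynomial size.

To bound the pointwise dimension, consider the cell in row $a$ and column $b$.

* Suppose $a,b\in[8v-3,8v+3]$ for a single $v\in V$. Then $S_{e,t}$ can meet the cell only if $v\in e$. This allows at most three sets $e$.
* Otherwise, $S_{e,t}$ can meet the cell only in an arm whose indices $j,j'$ are both not divisible by 8, with $a=j$ or $b=j'$. This allows at most two sets $e$.

So the pointwise dimension is at most $3(L-1)+1=12K+1$.

### 3.2 An exact cover gives a 1-interleaving

The module $k_{S_{e,t}}$ is the quotient of $k_{U_e}$ by $k_{U_e\setminus S_{e,t}}$. If $|t-t'|=1$, corresponding upper corners differ by at most 1 in each coordinate. Hence $p\in U_e\setminus S_{e,t}$ implies $p+1\in U_e\setminus S_{e,t'}$.

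The structure map $k_{U_e}\to k_{U_e}(1)$ therefore descends to a map $k_{S_{e,t}}\to k_{S_{e,t'}}(1)$, and likewise with $t,t'$ exchanged. These two maps form a 1-interleaving.

Let $\mathcal C$ be the family of sets used by an exact cover. By (3), we can regroup the summands so that each $e\in\mathcal C$ contributes
$$\bigoplus_{t=0}^{L-1}k_{S_{e,t}}\ \text{ to }M\qquad\text{and}\qquad\bigoplus_{t=1}^{L}k_{S_{e,t}}\ \text{ to }N.$$
Pair $t$ with $t+1$. Each $e\notin\mathcal C$ contributes the same module to both sides. So $M$ and $N$ are 1-interleaved.

### 3.3 A $K$-interleaving gives a $K$-bounded integer cover

Let $(f,g)$ be a $K$-interleaving. Fix $v$ and put $c=c_{8v}$. The summands that meet the cell of $c$ are:

* $k_{S_{e,t}}$ for $e\ni v$ and $0<t<L$, in both modules;
* $k_{R_{v,0}}$ in $M$, and $k_{R_{v,L}}$ in $N$.

Give them *levels* $t$, $0$ and $L$, respectively. Each of their supports contains $c+[0,2L)^2$. In the bases given by these summands, the structure maps from $c$ to $c+K$ to $c+2K$ are therefore identities.

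By naturality, $f_c$ and $f_{c+K}$ have the same matrix $F_v$. Similarly, $g_c$ and $g_{c+K}$ have the same matrix $G_v$. The interleaving identities give $G_v=F_v^{-1}$.

Let $\Omega=\{K+1,\dots,3K\}$. Then $w_t>K$ for every $t\in\Omega$.

**Lemma 7.**

(i) An entry of $F_v$ or $G_v$ vanishes if the levels of its row and column differ by more than $K$.

(ii) For $t,t'\in\Omega$ and $e\ne e'$, the entry of $F_v$ from $(e,t)$ to $(e',t')$ vanishes.

(iii) For $t,t'\in\Omega$, the entry of $F_v$ from $(e,t)$ to $(e,t')$ is the same for all $v\in e$.

*Proof.* Let $h:k_S\to k_{S'}(K)$ be a component of $f$ or $g$. Call $p$ *live* if $p\in S$ and $p+K\in S'$. At a live point, $h_p$ is a scalar. For $p\le p'$, naturality gives two rules.

* **(A)** If $p$ and $p'$ are live, then $h_p=h_{p'}$.
* **(B)** If $p$ is live, $p'\notin S$ and $p'+K\in S'$, then $h_p=0$.

(i) Let $S,S'$ have levels $t,t'$. If $t'>t+K$, take $p'=c+(3L+t,L)$. If $t'<t-K$, take $p'=c+(L,3L-t)$.

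In both cases $p'$ is in the cell of $c$ and outside $R_{v,t}$. It is also outside the arms, whose thickness is less than $L$. So $p'\notin S$. On the other hand, $p'+K\in R_{v,t'}\subseteq S'$. Rule (B) gives $h_c=0$.

(ii) Put $\sigma=\sigma(e,v)$ and $\sigma'=\sigma(e',v)$. These labels are distinct.

If $\sigma'<\sigma$, take $p'=c_{8v,\,8v+4-\sigma'}$. Its column index is not in $J_e$, and the horizontal arm of $S_{e,t}$ in row $8v$ stops at column $8v+4-\sigma$. So $p'\notin S_{e,t}$.

If $\sigma'>\sigma$, take $p'=c_{8v-\sigma',\,8v}$. Its row index is not in $J_e$, and the vertical arm of $S_{e,t}$ in column $8v$ stops at row $8v-\sigma$. Again $p'\notin S_{e,t}$.

In both cases $p'\ge c$, and $p'=c_{j,j'}$ for consecutive elements $j<j'$ of $J_{e'}$. Since $w_{t'}>K$, we have $p'+K\in S_{e',t'}$. Rule (B) gives $h_c=0$.

(iii) Since $w_t,w_{t'}>K$, the points $c_j\le c_{j,j'}\ge c_{j'}$ are live for all consecutive $j<j'$ in $J_e$. By (A), $h_{c_j}$ is independent of $j\in J_e$. ∎

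By (ii) and (iii), the submatrix of $F_v$ on the levels in $\Omega$ is
$$\bigoplus_{e\ni v}F^e,$$
where the matrix $F^e\in k^{\Omega\times\Omega}$ depends only on $e$.

Let $B\subseteq k^\Omega$ be the $K$-dimensional space of vectors supported on $\Omega'=\{2K+1,\dots,3K\}$. Define
$$a_e=\dim\big(B\cap\ker F^e\big)-\dim\big(B\cap\ker (F^e)^{\mathsf T}\big).$$
This is an integer with $|a_e|\le K$.

**Lemma 8.** For every $v$, we have $\sum_{e\ni v}a_e=1$.

*Proof.* Let $A$ be the submatrix of $F_v$ formed by the rows and columns of level at most $3K$. It has exactly one more column than it has rows, because of the summand $k_{R_{v,0}}$. Hence
$$\dim\ker A-\dim\ker A^{\mathsf T}=1.\tag{4}$$

Suppose $Ax=0$, and extend $x$ by zeros. Then $F_vx$ is supported on levels greater than $3K$. By Lemma 7(i), $x=G_vF_vx$ is supported on levels greater than $2K$. So $x$ is supported on the levels in $\Omega'$.

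Now let $x$ be any vector supported on the levels in $\Omega'$, with components $x^e\in B$ for $e\ni v$. By Lemma 7(i), $F_vx$ vanishes on levels at most $K$. Thus $Ax=0$ exactly when $F_vx$ vanishes on the levels in $\Omega$, that is, when $F^ex^e=0$ for every $e\ni v$. We conclude that
$$\ker A\cong\bigoplus_{e\ni v}\big(B\cap\ker F^e\big).$$

The transposes of $F_v$ and $G_v$ are also mutually inverse and satisfy Lemma 7(i). The same argument gives
$$\ker A^{\mathsf T}\cong\bigoplus_{e\ni v}\big(B\cap\ker(F^e)^{\mathsf T}\big).$$
Substituting into (4) proves the lemma. ∎

So $a$ is a $K$-bounded integer cover. This proves Theorem 1 for $d=2$.

For $d>2$, replace every support $S$ by $S\times[0,D)^{d-2}$. Give the upper corners extra coordinates equal to $D$. Give the points $c_{a,b}$ and all test points extra coordinates equal to $0$. Since $2K<D$, the proof is unchanged. ∎

## 4. Proof of Theorem 3

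View $M$ and $N$ as $\mathbb Z^d$-graded modules over $k[x_1,\dots,x_d]$. For an integer $\delta\ge0$, put $\tau=(x_1\cdots x_d)^\delta$. A $\delta$-interleaving is then a pair of homomorphisms $f,g$ of degree $(\delta,\dots,\delta)$ with $gf=\tau^2$ and $fg=\tau^2$.

**Proposition 9.** Let $\rho=\max_p(\dim M_p+\dim N_p)$. Given $\delta$, one can compute in polynomial time graded modules $M',N'$ such that:

(i) if $M,N$ are $\delta$-interleaved, then $M'\cong N'$;

(ii) if $M'\cong N'$, then $M,N$ are $(2\rho+1)\delta$-interleaved.

*Proof.* We may assume $\rho\ge1$. Put $X=M\oplus N$, and let $\pi$ be the projection onto $M$. Let $\mathcal H$ be the space of endomorphisms of $X$ of degree $(\delta,\dots,\delta)$. It contains $\tau$, and it is closed under composition with $\pi$ on either side.

*The submodule $I$.* Define graded submodules
$$I_0=X,\qquad I_{j+1}=\bigcap_{h\in\mathcal H}h^{-1}(\tau I_j).$$
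By induction, they decrease and $\tau^jX\subseteq I_j$. The space $(I_{j+1})_p$ is determined by $(I_j)_p$. So in each degree the sequence is constant after its first repetition. Since $\dim X_p\le\rho$, the module $I=I_\rho$ equals $I_{\rho+1}$. Thus
$$\tau^\rho X\subseteq I,\qquad hI\subseteq\tau I\quad(h\in\mathcal H).\tag{5}$$

*The submodule $J$.* Define
$$J_0=I\cap\ker\tau^2,\qquad J_{j+1}=I\cap\tau^{-1}\Big(\sum_{h\in\mathcal H}hJ_j\Big).$$
These submodules increase because $\tau\in\mathcal H$, and induction gives $\tau^{j+2}J_j=0$. Again $(J_{j+1})_p$ is determined by $(J_j)_p$.

If $(J_0)_p=0$, then $(J_1)_p=I_p\cap\ker\tau=0$. Otherwise there are at most $\rho-1$ strict increases in degree $p$. So $J=J_{\rho-1}$ equals $J_\rho$, and
$$\tau^{\rho+1}J=0.\tag{6}$$

*Splitting.* Since $\mathcal H\pi\subseteq\mathcal H$, the projection $\pi$ preserves each $I_j$. It then preserves $J_0$, and since $\pi\mathcal H\subseteq\mathcal H$, it preserves each $J_j$. Therefore $I/J=M'\oplus N'$, where
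$$M'=(I\cap M)/(J\cap M),\qquad N'=(I\cap N)/(J\cap N).$$
A basis of $\mathcal H$ is found by solving a linear system in at most $n^2$ unknowns. The intersections and sums above need only range over that basis. So $M'$ and $N'$ are computable in polynomial time.

*Proof of (i).* Given an interleaving $(f,g)$, define $h\in\mathcal H$ by $h(x,y)=(gy,fx)$. Then $h^2=\tau^2$ and $h\pi=(1-\pi)h$.

For $x\in I$, (5) provides $y\in I$ with $hx=\tau y$. This $y$ is unique modulo $I\cap\ker\tau\subseteq J$. If $x\in J$, then $y\in J_\rho=J$. So $[x]\mapsto[y]$ is a well-defined degree-zero endomorphism $\theta$ of $I/J$. It satisfies $\theta\pi=(1-\pi)\theta$.

If also $hy=\tau z$ with $z\in I$, then $\tau^2x=h^2x=\tau^2z$, so $x-z\in J_0$. Hence $\theta^2=1$, and $\theta$ restricts to an isomorphism $M'\to N'$.

*Proof of (ii).* By (5) and (6), there are homomorphisms
$$a:X\to I/J,\quad x\mapsto[\tau^\rho x],\qquad\qquad b:I/J\to X,\quad[x]\mapsto\tau^{\rho+1}x.$$
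Both respect the splittings, and both composites equal $\tau^{2\rho+1}$. Given an isomorphism $\theta:M'\to N'$, the maps $b\theta a:M\to N$ and $b\theta^{-1}a:N\to M$ have composites $\tau^{2(2\rho+1)}$. They form a $(2\rho+1)\delta$-interleaving. ∎

**The ratio $4r+1$.** Graded isomorphism is module isomorphism for the action of the $x_i$ together with the projections onto the occupied degrees. It is therefore decidable in polynomial time by [BrL].

Both modules are annihilated by $(x_1\cdots x_d)^n$, so $d_I\le n$. Find the least $\delta\in\{0,\dots,n\}$ for which $M'\cong N'$. Proposition 9 gives
$$\delta\le d_I\le(2\rho+1)\delta.$$
Since $\rho\le2r$, the number $(2\rho+1)\delta$ is a $(4r+1)$-approximation.

**The ratio $2\sqrt{2n}+1$.** Return $0$ if $M\cong N$. Otherwise put $s=\lceil\sqrt{2n}\rceil-1$. For each $\delta=1,\dots,n$, apply the test of Proposition 9 to $\tau^sM$ and $\tau^sN$.

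The map $\tau^s:X_{p-s\delta}\to X_p$ factors through each of the $s+1$ spaces $X_{p-i\delta}$ with $0\le i\le s$. So its rank is at most $n/(s+1)$, and the new pair has $\rho\le n/(s+1)$.

A $\delta$-interleaving of $M,N$ restricts to one of $\tau^sM,\tau^sN$. Conversely, an $\varepsilon$-interleaving $(f,g)$ of the latter pair gives the $(\varepsilon+s\delta)$-interleaving $(f\tau^s,g\tau^s)$ of $M,N$. The least $\delta$ that passes the test therefore satisfies
$$\delta\le d_I\le\Big(s+1+\frac{2n}{s+1}\Big)\delta\le\big(2\sqrt{2n}+1\big)\delta.$$
Run both algorithms and return the smaller upper bound. ∎

## 5. Proof of Theorem 4

Take the admissible system from Proposition 5, and keep $L$, $w_t$ and $\Omega$ from Section 3.

We specify a merge tree by its leaves, their birth heights $b(x)$, and the merge heights $m(x,y)$ of distinct leaves. Its value at height $h$ is the set of leaves with $b(x)\le h$, with $x$ and $y$ identified when $m(x,y)\le h$.

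Define two trees $\mathcal T,\mathcal T'$ as follows.

* Both have a leaf $(v,e,t)$ of *level* $t$ for all $v\in e\in\mathcal E$ and $0<t<L$.
* For each $v$, the tree $\mathcal T$ has an extra leaf $(v,0)$ of level $0$, and $\mathcal T'$ has an extra leaf $(v,L)$ of level $L$.
* A leaf with first entry $v$ and level $t$ is born at height $t-5Lv$.
* Distinct leaves $(v,e,t)$ and $(v',e,t)$ merge at height $-w_t$. All other pairs merge at height $0$.

Births occur at heights at most $-4L$, and merges occur in $(-L,0]$. The trees have polynomial size, even when every height from the first birth to $0$ is listed.

Call a bijection between the two leaf sets *$\delta$-good* if it changes every birth height and every merge height by at most $\delta$.

**Lemma 10.** An exact cover gives a 1-good bijection. A $K$-good bijection gives a $K$-bounded integer cover.

*Proof.* Given an exact cover, let $e$ be the chosen set containing $v$. Map
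$$(v,0)\mapsto(v,e,1)\mapsto\cdots\mapsto(v,e,L-1)\mapsto(v,L).$$
Do this for every $v$, and fix all other leaves. This bijection is 1-good because $|w_t-w_{t+1}|\le1$ and $w_0=w_L=0$.

Now let $\pi$ be $K$-good. The birth heights force $\pi$ to preserve $v$ and to change levels by at most $K$.

Fix $e$ and $t\in\Omega$. There are at least two leaves $(v,e,t)$, and they merge at height $-w_t<-K$. Their images therefore merge below $0$. So the images have the form $(v,e',t')$ with a common pair $(e',t')$. Then $e\subseteq e'$, and admissibility gives $e'=e$. Thus $\pi(v,e,t)=(v,e,\pi_e(t))$, with $\pi_e(t)$ independent of $v$.

Put
$$a_e=\#\{t\in\Omega:t\le2K<\pi_e(t)\}-\#\{t\in\Omega:\pi_e(t)\le2K<t\}.$$
Then $|a_e|\le K$. Every leaf that $\pi$ moves across the cut between levels $2K$ and $2K+1$ has its level in $\Omega$. Among leaves with first entry $v$, the tree $\mathcal T$ has exactly one more below this cut than $\mathcal T'$ has. Hence $\sum_{e\ni v}a_e=1$. ∎

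**Part (a).** A $\delta$-good bijection and its inverse induce a $\delta$-interleaving.

Conversely, let $(f,g)$ be a $K$-interleaving. At heights from $-3L$ to $-L$, each functor is its full leaf set, with identity maps. So $f_{-3L}$ and $g_{-3L}$ are mutually inverse bijections $\pi$ and $\pi^{-1}$. Naturality of $f$ gives
$$b(\pi x)\le b(x)+K,\qquad m(\pi x,\pi y)\le m(x,y)+K.$$
Naturality of $g$ gives the corresponding bounds for $\pi^{-1}$. So $\pi$ is $K$-good.

By Lemma 10 and Proposition 5, $d_I\le1$ if $\varphi$ is satisfiable, and $d_I>K$ otherwise.

**Part (b).** In each geometric tree, take the leaves and the point $o$ at height $H=20L|V|$. Use the path metric:
$$\operatorname{dist}(x,y)=2m(x,y)-b(x)-b(y),\qquad \operatorname{dist}(x,o)=H-b(x).$$
The Gromov–Hausdorff distance $d_{GH}$ is half the least distortion of a correspondence. A 1-good bijection, extended by $o\mapsto o$, has distortion at most 4. So $d_{GH}\le2$ if $\varphi$ is satisfiable.

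Suppose a correspondence has distortion $\eta\le2K/3$. Distinct leaves are at distance between $6L$ and $10L|V|$, and every leaf is farther than $H$ from $o$. The correspondence is therefore a bijection, and it sends $o$ to $o$.

Distances to $o$ show that birth heights change by at most $\eta$. Distances between leaves then show that merge heights change by at most $3\eta/2\le K$. So the bijection is $K$-good. Hence $d_{GH}>K/3$ if $\varphi$ is unsatisfiable.

Finally, take $K=\max(|\varphi|,36)$. Both gaps are at least $\sqrt K$, and both input sizes are at most $K^{O(1)}$. This proves Theorem 4. ∎

## 6. What remains open

We have not optimized the exponent $c$, and a gap remains between it and the exponent $1/2$ of Theorem 3. Our intervals are not upsets. So Theorem 1 does not decide whether a constant-factor approximation exists for the narrower class of staircase decomposable modules used in [BBK].
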